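# The canonical contact structure of a simple elliptic or cusp singularity, by counting spin$^c$ structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhupal and Ozbagci showed that the canonical contact structure on the link of a simple elliptic or cusp singularity is given by either of two Legendrian diagrams with extreme rotation numbers. We give one short proof for both families. A discrete maximum principle shows that the Legendrian diagrams of the resolution induce distinct spin$^c$ structures on the link, except that the two extreme diagrams induce the same one. The identification then follows from the Giroux–Honda count by the pigeonhole principle. We do not use the Lisca–Matić theorem, Stein deformations of the resolution, or open books.

## 1. The theorem

Contact structures are positive and cooriented, and isotopies and isomorphisms respect coorientations. We write $\bar\xi$ for $\xi$ with the opposite coorientation.

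Let $E=E_1+\dots+E_k$ be the exceptional curve of the minimal resolution of one of the following singularities.

* **Simple elliptic.** Here $k=1$, and $E$ is an elliptic curve with $E^2=-n<0$. Put $m_1=n$.
* **Cusp of type $(n_1,\dots,n_k)$**, with all $n_i\ge2$ and some $n_i\ge 3$. For $k\geq 2$, $E$ is a cycle of smooth rational curves with $E_i^2=-n_i$. For $k=1$, it is a nodal rational curve with $E^2=2-n_1$. Put $m_i=n_i-2$.

Write $Q=(E_i\cdot E_j)$, $m=(m_1,\dots,m_k)$ and $\mathbf 1=(1,\dots,1)$. In every case $Q$ is negative definite, and
$$Q\mathbf 1=-m,\qquad m_i\ge 0,\qquad m\ne0. \tag{1}$$

The resolution of a small neighbourhood of the singular point is diffeomorphic to the plumbing $W$ of disc bundles along $E$. The link is $Y=\partial W$, and its complex tangencies form the canonical contact structure $\xi_{\rm can}$. The $E_i$ form a basis of $H_2(W)$, and $H_1(W)$ is free. So evaluation on the $E_i$ identifies $H^2(W)$ with $\mathbb Z^k$.

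The standard Kirby diagram of $W$ [GS, §6.1] has one 2-handle for each $E_i$, whose cocore is a normal disc to $E_i$. We orient the attaching circles so that they represent the $E_i$. The attaching link has a Legendrian position in which the $i$th component has $\operatorname{rot}=0$ and $\operatorname{tb}-1=E_i^2+m_i$:

* In the simple elliptic case, take Gompf's diagram of $T^2\times D^2$, with two 1-handles and $\operatorname{tb}=1$ (see [Go, Figure 36]).
* In the cusp case, take a row of $k$ standard two-cusped unknots, oriented alike, each clasping the next, with the row closing up through one 1-handle. Then $\operatorname{tb}=-1$ if $k\ge 2$. If $k=1$, the knot clasps itself and $\operatorname{tb}=1$.

Adding $m_i$ zigzags to the $i$th component gives a Stein diagram of $W$. By choosing the signs of the zigzags we obtain every vector of rotation numbers in
$$R=\prod_{i=1}^k\{-m_i,\,-m_i+2,\,\dots,\,m_i\},\qquad N:=|R|=\prod_{i=1}^k(m_i+1).$$
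For each $r\in R$, fix *any* Legendrian realization of the Kirby diagram with framings $\operatorname{tb}-1$ and rotation vector $r$. Let $J_r$ be the resulting Stein structure on $W$, and let $\xi_r$ be the induced contact structure on $Y$. For $r=\pm m$ one may take the diagrams of [BO].

**Theorem** (Bhupal–Ozbagci [BO, Propositions 4 and 11]).

**(a)** *Both $\xi_{-m}$ and $\xi_m$ are isomorphic to $\xi_{\rm can}$.*

**(b)** *There are exactly two isotopy classes of Stein fillable universally tight contact structures on $Y$. They are represented by $\xi_{-m}$ and $\xi_m$.*

### Previous work and what is new

The only earlier proof I know is that of [BO], which treats the two families separately. Kasuya [Ka] identified $\xi_{\rm can}$ on a cusp link with a Sol-invariant structure, but not with a Stein diagram. The recent paper [BO2] treats trees of spheres, again using [BdO], and does not cover the graphs considered here.

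The new contribution is the proof. Like [BO], it takes as given the Giroux–Honda classification, Gay's obstruction to fillability, and the construction of Stein handlebodies. It also uses the classical coordinates on $Y$. The remaining machinery is replaced as follows.

| Task | In [BO] | Here |
|---|---|---|
| Distinguish the non-extreme $\xi_r$ | Lisca–Matić [LM] (Seiberg–Witten theory) | A maximum principle (Lemma 1) |
| Locate $\xi_{\rm can}$, cusp case | Adjunction, Bogomolov–de Oliveira [BdO], and [LM] | Adjunction |
| Locate $\xi_{\rm can}$, simple elliptic case | Universal tightness [LO] and overtwisted covers [Go, Proposition 5.1] | Adjunction |
| Reverse the coorientation | Horizontal and Milnor open books | The map $-1$ on the torus fibres |
| Distinguish $\xi_m$ from $\xi_{-m}$ | [LM] | Bennequin's inequality for the unknot |

The idea of separating Legendrian surgeries by homotopy invariants is used by Giroux for lens spaces [Gi, Proposition 1.7]. For our graphs it fails for exactly one pair of diagrams, and that pair is the one we want. Positivity properties of $-Q^{-1}$, which are related to Lemma 1, are used in [BO2] to compare Gompf's $\theta$-invariants. The device in §4 of applying Bennequin's inequality in a covering space is familiar from the work of Giroux and Kanda on the 3-torus.

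## 2. Background

**(A) Stein handles** [Go, Theorem 1.3 and Proposition 2.3]. Attaching 2-handles along a Legendrian link with framings $\operatorname{tb}-1$ gives a Stein domain, and the rotation numbers represent its first Chern class. Thus $c_1(J_r)=r$. In the standard handle, the cocore is a totally real disc with Legendrian boundary.

**(B) Fillability.** A strongly symplectically fillable contact structure is tight (Eliashberg–Gromov [El]) and has zero Giroux torsion (Gay [Ga]).

This applies to every Stein fillable structure. It also applies to $\xi_{\rm can}$, for the following standard reason. The resolution carries a relatively ample divisor supported on $E$. Hence it carries a closed real $(1,1)$-form that is positive near $E$ and zero near $Y$. Adding a small multiple of this form to the pulled-back Euclidean Kähler form gives a strong filling.

**(C) Coordinates.** There is a complex structure on $W$, with the $E_i$ holomorphic, whose complex tangencies form the following contact structure $\eta$. The manifold $Y$ is the quotient of $T^2\times\mathbb R$ by a map $(x,t)\mapsto(Ax,t+c)$ with $A\in SL_2(\mathbb Z)$. In coordinates $x=(\theta,u)\in\mathbb R^2/\mathbb Z^2$,
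$$\eta=\ker\big(d\theta+h(t)\,du\big),\qquad h'\neq 0. \tag{2}$$
The normal discs to $E_1$ are bounded by $\theta$-circles.

In the simple elliptic case, take the unit disc bundle of a line bundle of degree $-n$ with connection form $d\theta+nt\,du$.

In the cusp case, take Hirzebruch's model [Hi, §2] (see also [Ka, §3]):
$$W\setminus E=\{x+iy\in\mathbb H^2: y_1y_2\ge1\}/(\Lambda\rtimes\mathbb Z).$$
Here $\mathbb H$ is the upper half-plane, the lattice $\Lambda\subset\mathbb R^2$ acts by translations, and $\mathbb Z$ acts by the powers of a matrix $\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. The normal discs to $E_1$ are bounded by straight circles in the direction of a primitive vector $v\in\Lambda$ with positive coordinates. On the boundary $y=(e^t,e^{-t})$, the complex tangencies are the kernel of $e^{-t}dx_1+e^t dx_2$. Choose lattice coordinates with $\partial_\theta=v$ and divide by the positive coefficient of $d\theta$ to obtain (2).

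**(D) The count** (Honda [Ho, Theorem 0.1]; see also Giroux [Gi, Théorème 1.3]). Up to isotopy, a tight contact structure on $Y$ with zero Giroux torsion is either one of the universally tight structures $\eta,\bar\eta$, or one of $N-2$ virtually overtwisted structures.

In Honda's terminology, $\eta$ and $\bar\eta$ are the minimally twisting universally tight structures: their trace on the tori never takes the $\theta$-direction. The number $N-2$ equals $n-1$ in the simple elliptic case and $\prod(n_i-1)-2$ in the cusp case. We use no information about which structures on this list are fillable or which diagrams represent them.

## 3. Identifying the canonical structure

An almost complex structure on $W$ determines a spin$^c$ structure. Its restriction to $Y$ is the spin$^c$ structure of the oriented field of complex tangencies, and this is a homotopy invariant of that plane field.

Changing a spin$^c$ structure by $a\in H^2(W)$ changes $c_1$ by $2a$. As $H^2(W)$ is torsion free, a spin$^c$ structure on $W$ is determined by its first Chern class $r$. Write $\mathfrak s(r)$ for its restriction to $Y$. The kernel of $H^2(W)\to H^2(Y)$ is the image $Q\mathbb Z^k$ of $H^2(W,Y)\cong H_2(W)$. Therefore
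$$\mathfrak s(r)=\mathfrak s(r')\iff r-r'\in 2Q\mathbb Z^k. \tag{3}$$

**Lemma 1.** *For distinct $r,r'\in R$, we have $\mathfrak s(r)=\mathfrak s(r')$ if and only if $\{r,r'\}=\{m,-m\}$.*

In the simple elliptic case this only says that $-n,-n+2,\dots,n$ are distinct modulo $2n$, apart from the two ends.

*Proof.* By (1) and (3), $\mathfrak s(m)=\mathfrak s(-m)$.

Conversely, suppose $r-r'=-2Qx$ with $0\neq x\in\mathbb Z^k$. After exchanging $r$ and $r'$ if necessary, $\mu=\max_j x_j$ is at least $1$. At any index $i$ with $x_i=\mu$, (1) gives
$$m_i\ \ge\ \frac{r_i-r_i'}{2}\ =\ -(Qx)_i\ =\ m_i\mu+\sum_{j\ne i}Q_{ij}(\mu-x_j)\ \ge\ m_i .$$
So equality holds throughout. This forces $r_i=m_i$ and $r_i'=-m_i$, and it forces $x_j=\mu$ whenever $E_j$ meets $E_i$. Since $E$ is connected, the conclusion spreads to every index. Hence $r=m$ and $r'=-m$. ∎

Put $\mathfrak s_*=\mathfrak s(m)=\mathfrak s(-m)$. By (A), $\xi_r$ induces $\mathfrak s(r)$. For any complex structure on $W$ in which the $E_i$ are holomorphic, the adjunction formula gives
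$$\langle c_1,E_i\rangle=E_i^2+2-2p_a(E_i)=-m_i ,$$
where $p_a$ is the arithmetic genus. So $\xi_{\rm can}$ and $\eta$ induce $\mathfrak s(-m)$. Conjugating the complex structure shows that $\bar\eta$ induces $\mathfrak s(m)$. Thus
$$\xi_{\rm can},\ \xi_{m},\ \xi_{-m},\ \eta,\ \bar\eta\quad\text{all induce }\mathfrak s_* . \tag{4}$$

**Lemma 2.** *A strongly fillable contact structure on $Y$ that induces $\mathfrak s_*$ is isotopic to $\eta$ or $\bar\eta$.*

*Proof.* Consider the $N-2$ structures $\xi_r$ with $r\ne\pm m$. By (B), they appear on the list (D). By Lemma 1, their spin$^c$ structures differ from each other and from $\mathfrak s_*$. So they are pairwise non-isotopic, and by (4) none is isotopic to $\eta$ or $\bar\eta$. They therefore occupy all $N-2$ virtually overtwisted classes. Hence $\eta$ and $\bar\eta$ are the only structures on the list that induce $\mathfrak s_*$. By (B), the given structure is on the list. ∎

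*Proof of Theorem (a).* By (4) and Lemma 2, each of $\xi_{\rm can}$, $\xi_m$ and $\xi_{-m}$ is isotopic to $\eta$ or $\bar\eta$. The orientation-preserving map $(x,t)\mapsto(-x,t)$ descends to $Y$, and by (2) it exchanges $\eta$ and $\bar\eta$. So all five structures are isomorphic. ∎

## 4. The two isotopy classes

The structures $\xi_{\pm m}$ are Stein fillable. By §3, each is isotopic to $\eta$ or $\bar\eta$, so each is universally tight. By (B) and (D), every Stein fillable universally tight structure on $Y$ is isotopic to $\eta$ or $\bar\eta$. Theorem (b) therefore follows from the next lemma.

**Lemma 3.** *The structures $\xi_m$ and $\xi_{-m}$ are not isotopic.*

*Proof.* Let $D$ be a normal disc to $E_1$, oriented so that $E\cdot D=1$. Frame $\partial D$ by the boundaries of nearby normal discs. Call an oriented Legendrian knot a *test knot* if it is smoothly isotopic to $\partial D$ by an isotopy that takes its contact framing to the framing $-1$. For a nowhere zero section $\tau$ of the contact planes, let $\operatorname{rot}_\tau$ be the winding number of the tangent vector of a Legendrian knot relative to $\tau$.

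*Step 1. In $\eta$, all test knots have the same rotation number relative to $\tau=\partial_t$. The same holds in $\bar\eta$.*

Unwrap $u$ and $t$ to obtain the cover $\hat Y=(\mathbb R/\mathbb Z)\times\mathbb R^2$. Map it to $\mathbb C^2$ by
$$(\theta,u,t)\longmapsto\Big(e^{2\pi i(\theta+h(t)u/2)},\ \sqrt\pi\,\big(h(t)+iu\big)\Big).$$
The form $\sum_j(x_j\,dy_j-y_j\,dx_j)$ pulls back to $2\pi(d\theta+h\,du)$. Since $h$ is strictly monotone, radial projection gives a contact embedding of $\hat Y$ in the standard $S^3$. The $\theta$-circles become circles $\{z_2=\text{const}\}$, which are unknotted and pairwise unlinked.

A test knot therefore lifts to a Legendrian unknot in $S^3$ with $\operatorname{tb}=-1$. Bennequin's inequality $\operatorname{tb}+|\operatorname{rot}|\le-1$ [Be] shows that its rotation number relative to the standard trivialization $\sigma$ on $S^3$ is zero. So $\operatorname{rot}_\tau$ equals the winding number of $\sigma$ relative to $\tau$ along the lift. All these lifts are homotopic in $\hat Y$, so this number does not depend on the test knot. Passing to $\bar\eta$ only changes its sign.

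*Step 2. The structure $\xi_{\pm m}$ contains a test knot with $\operatorname{rot}_\tau=\pm1$ for every nowhere zero section $\tau$.*

Work with $J=J_{\pm m}$, and take $D$ to be the totally real cocore of the first 2-handle. The tangent vector $T$ of the Legendrian knot $\partial D$ winds once in $TD$. The map $J$ identifies $TD$ with the normal bundle of $D$, reversing orientation, and $JT$ is the contact framing. So this framing is $-1$, and $\partial D$ is a test knot.

Let $\nu$ be an outward vector field along $Y$, tangent to $D$ along $\partial D$. The map $w\mapsto\nu\wedge w$ is an isomorphism
$$\xi_{\pm m}\ \cong\ \Lambda^2_{\mathbb C}TW|_Y. \tag{5}$$
Extend $\nu\wedge\tau$ to a generic section of $\Lambda^2_{\mathbb C}TW$. Its zero set is a closed oriented surface $\Sigma$, and by (A) and (1),
$$\Sigma\cdot E_i=\pm m_i=\mp E\cdot E_i .$$
As $Q$ is nondegenerate, $[\Sigma]=\mp[E]$. An oriented real frame of $TD$ trivializes $\Lambda^2_{\mathbb C}TW$ over $D$, and along $\partial D$ this trivialization is a positive multiple of $\nu\wedge T$. Hence $\tau$ winds $\Sigma\cdot D=\mp1$ times relative to $T$. That is, $\operatorname{rot}_\tau(\partial D)=\pm1$.

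Now suppose $\xi_m$ and $\xi_{-m}$ were isotopic. Then both would be isotopic to the same member of $\{\eta,\bar\eta\}$. By Step 2, that structure would contain test knots with rotation numbers $+1$ and $-1$ relative to $\partial_t$. This contradicts Step 1. ∎

This completes the proof of the Theorem.

## 5. The other assertions of [BO]

For completeness we record the remaining assertions announced in [BO]. No novelty is claimed for these deductions.

1. **Surgery diagrams.** Replacing each 1-handle by contact $(+1)$-surgery on a standard Legendrian unknot [DG] turns the diagrams of $\xi_{\pm m}$ into contact surgery diagrams of $\xi_{\rm can}$.
2. **Uniqueness up to isotopy.** Every Milnor fillable structure on $Y$ is isomorphic to $\xi_{\rm can}$ [CNP]. By the Theorem it is Stein fillable and universally tight, so it is isotopic to $\eta$ or $\bar\eta$. Thus all Milnor fillable structures on $Y$ are isotopic up to coorientation.
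3. **Triviality.** The map in (5) is defined for the link of any normal surface singularity, where it identifies $\xi_{\rm can}$ with the restriction of the anticanonical bundle. So $\xi_{\rm can}$ is a trivial plane bundle when the singularity is numerically Gorenstein. This is Popescu-Pampu's argument, given in [BO].
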